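\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\Zero}{\mathrm{Zero}}
\newcommand{\cL}{\mathsf{L}}
\newcommand{\cD}{\mathsf{D}}
\newcommand{\cPD}{\mathsf{PD}}
\newcommand{\cT}{\mathsf{T}}
\newcommand{\cPT}{\mathsf{PT}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{property}[thm]{Property}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\begin{document}

\title[Real addition with sets recognized in two bases]
{On the Decidability of Real Addition with Sets Recognized by Finite Automata in Two Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{automata, real numbers, mixed real-integer arithmetic, Cobham's theorem, decidability}

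\begin{abstract}
This article studies the additive theory of real and integer numbers, extended with two sets that are recognized by finite automata in multiplicatively independent bases. For sets of integer vectors, Hieronymi and Schulz proved a strong form of Cobham's theorem: such a theory is undecidable unless one of the sets is definable from addition and order. Over the reals, undecidability was known for pairs of Cantor sets with missing digits.

We determine exactly when the theory is decidable, for arbitrary Muller automata, in all dimensions, and for all pairs of independent bases. For bounded sets recognized by weak automata, the answer is the same as over the integers. For Muller automata, further decidable combinations appear, which depend on the prime factors of the bases, and we list them all. The criterion can be checked effectively on the two automata. It implies the theorems of Cobham and Semenov for real numbers.
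\end{abstract}

\maketitle

\section{Introduction}

Automata that read the digits of real numbers provide a decision procedure for the first-order theory of $\langle\R,\Z,+,<\rangle$~\cite{BRW98,BJW05}. The procedure remains valid when any set recognized in the working base is added as a predicate. This article asks what happens when two predicates come from two different bases.

There are two reasons for asking. The first one is that automata serve as data structures for sets of numbers, and one would like to know when constraints on, say, binary and decimal digits can be handled by a single algorithm of any kind. The second one is that the question is a strong form of the problem solved by Cobham's theorem. That theorem says that a nontrivial set cannot be moved from one base to another. An undecidability theorem says that no effective formalism closed under first-order operations can hold the two sets together.

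For integer numbers, the situation is understood. A set of vectors recognizable in two multiplicatively independent bases is definable in Presburger arithmetic~\cite{Cob69,Sem77}. Villemaire~\cite{Vil92} showed that the full digit predicates of the two bases yield an undecidable theory, and B\`es~\cite{Bes97} replaced one of them by any recognizable set that is not Presburger definable. Hieronymi and Schulz~\cite{HS22} finally replaced both.

For real numbers, Boigelot, Brusten and Bruy\`ere~\cite{BBB10} established Cobham's theorem for weak deterministic automata. They found that for Muller automata it holds only if the bases have different sets of prime factors. Their results were extended to vectors in~\cite{BBL09,Bru11}. On the side of undecidability, Balderrama and Hieronymi~\cite{BH17} treated pairs of Cantor sets with missing digits.

We solve the real problem in general. The difficulty is that a Muller automaton can recognize a set that ignores every finite prefix of the encodings, such as the set of numbers with finitely many digits equal to $1$. Such a set gives no access to individual digit positions, on which the earlier undecidability proofs rely. The integer statement actually fails for these sets. Taken in base $6$, the set just mentioned has a decidable theory together with the negative powers of $2$. It has an undecidable one together with the negative powers of $5$, or with its own analogue in base $12$.

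The proof has three parts. We first show that a recognizable set either has a simple description, or defines one of four standard kinds of sets. Next, we determine the pairs of standard sets that lead to undecidability. The main tool is that the tails of encodings suffice for quantifying over the finite relations on a countable set. Finally, we prove that all remaining combinations are decidable.

\section{Basic notions}

\subsection{Encodings of vectors}

Let $r\in\N_{>1}$ be a base, $\Sigma_r=\{0,\ldots,r-1\}$, and let $\pi(r)$ be the set of prime factors of $r$. A vector of $\R^n$ is encoded by reading synchronously the base-$r$ digits of its components, most significant first, with a separator after the integer parts and $r$'s complement for negative numbers~\cite{BRW98}. For an infinite word $w$ over $\Sigma_r^n$, we write $[w]=\sum_{j\ge1}w_jr^{-j}\in[0,1]^n$. For a finite word $u$, we write $[u]\in\N^n$ for the integer vector that it encodes.

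The maximum norm is denoted by $|x|$, the distance from a real number to $\Z$ by $\|x\|$, and the $p$-adic valuation by $v_p$. We will use the sets
\[
D_r=\Z[1/r],\qquad P_r=\{r^{-k}\mid k\in\N\},\qquad G_r=\{(x,u)\mid u\in P_r,\ x\in u\Z\},
\]
and $K_r=\{\sum_{j\ge1}\varepsilon_jr^{-j}\mid\varepsilon_j\in\{0,1\}\}$.

\begin{property}\label{p-digits}
Let $R$ be a power of $r$. If $\sum_{j\ge1}b_jR^{-j}\in D_r$, with integers $|b_j|\le R-2$, then $b_j=0$ for all large $j$.
\end{property}

Indeed, for large $k$, the number $R^k\sum_{j>k}b_jR^{-j}$ is an integer of absolute value less than $1$.

\subsection{Real vector automata}

A set $X\subseteq\R^n$ is \emph{$r$-recognizable} if a deterministic Muller automaton accepts exactly the encodings of its elements. It is \emph{weakly} $r$-recognizable if this is done by a deterministic B\"uchi automaton in which no strongly connected component mixes accepting and non-accepting states.

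Definability is without parameters, unless stated otherwise. We say that $X$ \emph{defines} $Y$ if $Y$ is definable in $\langle\R,\Z,+,<,X\rangle$. Rational constants and rational affine maps can be used freely in definitions. The first-order theory of $\langle\R,\Z,+,<,X,Y\rangle$ is denoted by $\Th(X,Y)$.

\begin{thm}[\cite{BRW98}]\label{t-brw}
The $r$-recognizable sets are, effectively, the sets definable in the extension of $\langle\R,\Z,+,<\rangle$ by the predicate ``$u$ is an integer power of $r$, and some encoding of $x$ has the digit $k$ at the position of weight $u$''. This extension has a decidable theory.
\end{thm}

Thus $D_r$, $P_r$ and $G_r$ are $r$-recognizable, as is every set defined by an $r$-recognizable set, and the bases $r$ and $r^l$ recognize the same sets.

\begin{property}\label{p-basic}
Let $X\subseteq\R^n$ be $r$-recognizable.
\begin{enumerate}[(a)]
\item If $X\ne\emptyset$, then $X$ has a rational point. If $X$ is finite, then $X\subseteq\Q^n$.
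\item For every bounded $\Omega\subseteq\R^n$, there are finitely many sets $(r^kX-a)\cap\Omega$ with $k\in\N$, $a\in\Z^n$.
\end{enumerate}
\end{property}

The first item holds because a nonempty $\omega$-regular language contains an ultimately periodic word. For the second one, the state reached by an encoding of $a/r^k$ cut after $k$ fractional digits determines $(r^kX-a)\cap[0,1]^n$, and finitely many unit cubes cover $\Omega$.

\subsection{Classes of recognizable sets}

\begin{defi}
A \emph{tail set} in base $r$ is an $r$-recognizable set $T\subseteq\R^n$ such that $T+D_r^n=T$.
\end{defi}

Membership in a tail set is not affected by changing finitely many digits. The simplest nontrivial example is $D_r$. We consider five classes of \emph{bounded} sets. Each consists of the bounded sets definable in $\langle\R,1,+,<\rangle$ extended with the following predicates.
\[
\begin{array}{c|c|c|c|c}
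\cL&\cD_r&\cPD_r&\cT_r&\cPT_r\\ \hline
\text{none}&D_r&P_r\text{ and }D_r&\text{all tail sets}&P_r\text{ and all tail sets}
\end{array}
\]
For $l\ge1$, we have
\begin{equation}\label{e-powers}
P_r=\bigcup_{0\le i<l}r^{-i}P_{r^l},\qquad P_{r^l}=\{u\in P_r\mid u-1\in(r^l-1)D_r\}.
\end{equation}
Hence the classes are the same in the bases $r$ and $r^l$. In all proofs, we can thus assume that \emph{the bases $r$ and $s$ are not perfect powers}.

\section{Prior results and objectives}

From now on, $r,s\in\N_{>1}$ are multiplicatively independent, i.e., $r^p\ne s^q$ for all $p,q\in\N_{>0}$. The real counterpart of the theorems of Cobham and Semenov reads as follows.

\begin{thm}[\cite{BBB10,BBL09,Bru11}]\label{t-bbb}
A set $X\subseteq\R^n$ is definable in $\langle\R,\Z,+,<\rangle$ if it is weakly recognizable in the bases $r$ and $s$, or if it is recognizable in these bases and $\pi(r)\neq\pi(s)$.
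\end{thm}

The two closest undecidability results are the following ones. The first is stated over $\N$ in~\cite{HS22}, and passes to $\Z$ by separating the orthants.

\begin{thm}[\cite{HS22}]\label{t-hs}
Let $X\subseteq\Z^m$ be $r$-recognizable and $Y\subseteq\Z^n$ be $s$-recognizable. If neither is definable in $\langle\Z,+,<\rangle$, then the theory of $\langle\Z,+,<,X,Y\rangle$ is undecidable.
\end{thm}

\begin{thm}[\cite{BH17}]
Let $X\subseteq[0,1]$ be the set of numbers having a base-$r$ expansion that avoids a given nonempty subset of $\{1,\ldots,r-2\}$, and let $Y$ be a set of the same form in base $s$. The theory of $\langle\R,+,<,X,Y\rangle$ is undecidable.
\end{thm}

Our main result covers all bounded recognizable sets.

\begin{thm}\label{t-main}
Let $X\subseteq\R^m$ be $r$-recognizable and $Y\subseteq\R^n$ be $s$-recognizable, both bounded. The theory $\Th(X,Y)$ is decidable iff, possibly after exchanging $(r,X)$ and $(s,Y)$, one of the following conditions holds:
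\begin{enumerate}[(i)]
\item $Y\in\cL$;
\item $Y\in\cD_s$ and $\pi(s)=\pi(r)$;
\item $X\in\cPD_r$ and $Y\in\cD_s$;
\item $X\in\cPT_r$, $Y\in\cD_s$ and $\pi(s)\subseteq\pi(r)$;
\item $X\in\cT_r$, $Y\in\cPD_s$ and $\pi(s)\subseteq\pi(r)$.
\end{enumerate}
\end{thm}

An arbitrary recognizable set $X\subseteq\R^n$ splits into integer and fractional parts, as in~\cite{BBB10}. By Property~\ref{p-basic}, the sets $(X-a)\cap[0,1)^n$, with $a\in\Z^n$, take finitely many values $F_1,\ldots,F_k$. Let $I_i$ be the set of those $a$ that give $F_i$, so that $X=\bigcup_i(I_i+F_i)$. We put $X^I=\bigcup_i\{i\}\times I_i$ and $X^F=\bigcup_i\{i\}\times F_i$.

\begin{thm}\label{t-general}
Let $X$ be $r$-recognizable and $Y$ be $s$-recognizable. The theory $\Th(X,Y)$ is decidable iff one of $X^I$, $Y^I$ is definable in $\langle\Z,+,<\rangle$, and the pair $X^F,Y^F$ satisfies the criterion of Theorem~\ref{t-main}. Whether this holds can be decided from automata for $X$ and $Y$.
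\end{thm}

For weak automata, the criterion takes the same form as over the integers.

\begin{cor}\label{c-weak}
Let $X$ and $Y$ be bounded, and weakly recognizable in the respective bases $r$ and $s$. Then $\Th(X,Y)$ is decidable iff $X\in\cL$ or $Y\in\cL$.
\end{cor}

The particular case $X=Y$ gives back Theorem~\ref{t-bbb}, through Corollary~\ref{c-weak} and the next statement.

\begin{cor}\label{c-cobham}
A set that is both $r$- and $s$-recognizable is definable in $\langle\R,\Z,+,<\rangle$ if $\pi(r)\ne\pi(s)$, and in $\langle\R,\Z,+,<,D_r\rangle$ if $\pi(r)=\pi(s)$.
\end{cor}

\section{Problem reductions}

\subsection{Reduction to bounded sets}\label{s-bounded}

A set $X$ defines $X^I$ and $X^F$. Conversely, the map $x\mapsto(\lfloor x\rfloor,x-\lfloor x\rfloor)$ interprets $\langle\R,\Z,+,<,X,Y\rangle$ in the disjoint union of $\langle\Z,+,<,X^I,Y^I\rangle$ and $\langle\R,\Z,+,<,X^F,Y^F\rangle$. A disjoint union of two structures with decidable theories has a decidable theory~\cite{FV59}. Hence $\Th(X,Y)$ is decidable iff these two structures both have decidable theories. The criterion of Theorem~\ref{t-general} thus follows from Theorems~\ref{t-brw}, \ref{t-hs} and~\ref{t-main}.

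\subsection{Reduction to standard sets}

Our standard sets are $P_r$, $D_r$, $G_r$, and the following ones.

\begin{defi}
A \emph{Cantor tail} in base $r$ is a set $K_R+M^{-1}D_r$, where $M\ge1$ is an integer coprime to $r$, and $R\ge4M$ is a power of $r$.
\end{defi}

A Cantor tail $C$ defines $D_r$, since $C\cap(-C)=M^{-1}D_r$ by Property~\ref{p-digits}. The set $G_r$ defines $P_r$, $D_r$, and the fractional digits of numbers. By~\eqref{e-powers}, it therefore defines the Cantor tail $K_{r^2}+D_r$.

The next three theorems are proved in Sections~\ref{s-single}, \ref{s-undec} and~\ref{s-dec}, respectively.

\begin{thm}\label{t-structure}
Let $X$ be bounded and $r$-recognizable.
\begin{enumerate}[(a)]
\item If $X\notin\cPT_r$, then $X$ defines $G_r$.
\item If $X\notin\cT_r$, then $X$ defines $P_r$.
\item If $X\notin\cPD_r$, then $X$ defines a Cantor tail in base $r$.
\item If $X\notin\cD_r$, then $X$ defines $P_r$ or a Cantor tail in base $r$.
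\item If $X\notin\cL$, then $X$ defines $P_r$ or $D_r$. If moreover $X$ is weakly $r$-recognizable, then it defines $P_r$.
\end{enumerate}
\end{thm}

\begin{thm}\label{t-undec}
The theory $\Th(X,Y)$ is undecidable in each of the following cases:
\begin{enumerate}[(1)]
\item $X=P_r$ and $Y=P_s$;
\item $X$ is a Cantor tail in base $r$, $Y$ is $P_s$ or $D_s$, and $\pi(s)\not\subseteq\pi(r)$;
\item $X=G_r$, $Y=D_s$, and $\pi(s)\subsetneq\pi(r)$;
\item $X$ and $Y$ are Cantor tails in the respective bases $r$ and $s$.
\end{enumerate}
\end{thm}

\begin{thm}\label{t-dec}
The following extensions of $\langle\R,\Z,+,<\rangle$ have decidable theories:
\begin{enumerate}[(A)]
\item the extension by $P_r$, $D_r$ and $D_s$;
\item if $\pi(s)\subseteq\pi(r)$ and $t\in\{r,s\}$, the extension by $P_t$, $D_s$ and all tail sets in base $r$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{t-main}]
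Under (i) or (ii), both sets are $r$-recognizable, and Theorem~\ref{t-brw} applies. Under (iii), (iv) or (v), Theorem~\ref{t-dec} applies.

Conversely, assume that $X,Y\notin\cL$, and that these sets define none of the pairs of Theorem~\ref{t-undec}, in either order. Suppose first that one of them, say $Y$, defines neither $P_s$ nor a Cantor tail in base $s$. By (d) and (e), $Y$ belongs to $\cD_s$ and defines $D_s$. If $\pi(s)=\pi(r)$, we have (ii). If $\pi(s)\subsetneq\pi(r)$, then (3) and (a) give (iv). If $\pi(s)\not\subseteq\pi(r)$, then (2) and (c) give (iii).

Otherwise, (1) and (4) show that, up to an exchange, $X$ defines a Cantor tail in base $r$ but not $P_r$, while $Y$ defines $P_s$ but no Cantor tail in base $s$. Then (b), (c) and (2) give (v).
\end{proof}

This proof also yields the algorithm of Theorem~\ref{t-general}. Enumerate in parallel the formulas that could witness one of (i)--(v), and those that could define from $X^F$ and $Y^F$ one of the pairs (1)--(4). Each candidate can be checked by Theorem~\ref{t-brw}, and exactly one of the two searches succeeds. Definability of $X^I$ or $Y^I$ in $\langle\Z,+,<\rangle$ is decidable by~\cite{Muc03}. Corollary~\ref{c-weak} follows from (e) and (1).

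\begin{proof}[Proof of Corollary~\ref{c-cobham}]
If $X$ is recognizable in both bases, then $\Th(X,X)$ is decidable. By Section~\ref{s-bounded}, we may assume $X$ bounded. If $X$ defined $P_r$, then $P_r$ would be $s$-recognizable and would define $P_s$ by Lemma~\ref{l-geom} below, contradicting (1). Likewise, $X$ does not define $P_s$. By (4) and (d), $X$ belongs to $\cD_r$ or to $\cD_s$. If $X\notin\cL$, then it defines $D_r$ and $D_s$ by (e). These two sets are then recognizable in both bases, and (2) forces $\pi(r)=\pi(s)$.
\end{proof}

\section{Sets recognized in a single base}\label{s-single}

In this section, ``recognizable'' and ``tail set'' refer to the base $r$.

\subsection{Geometric sequences}

The following lemma is a form of a result of Bell and Block Gorman on sparse sets~\cite{BBG23}. Its integer counterpart is due to B\`es~\cite{Bes97}.

\begin{lem}\label{l-geom}
Let $S\subseteq(0,\infty)$ be recognizable, bounded and infinite, with no accumulation point other than $0$. Then $S$ defines $P_r$.
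\end{lem}

\begin{proof}
By Property~\ref{p-basic}, there are $k$ and $l\ge1$ such that $S'=r^kS\cap(0,1)$ equals $r^{k+l}S\cap(0,1)$. Hence $S'=\widehat S\cap(0,1)$, where $\widehat S=\{c_1,\ldots,c_m\}\,r^{l\Z}$ and the $c_i$ are the finitely many points of $S'\cap[r^{-l},1)$. These points are rational. The numbers $x>0$ with $x\widehat S\subseteq\widehat S$ form a group $\rho^{\Z}$ that contains $r^l$, with $\rho>1$ rational. Since $r$ is not a perfect power, $\rho$ is a power of $r$. We have $P_\rho=\{x\in(0,1]\mid c_1x,\ldots,c_mx\in S'\}$, and we conclude by~\eqref{e-powers}.
\end{proof}

\subsection{Tail sets}

For a tail set $T\subseteq\R^n$, we fix a complete deterministic Muller automaton over $\Sigma_r^n$, with all states reachable, that accepts $w$ iff $[w]\in T$. A \emph{final set} is the set $F$ of states visited infinitely often by some accepting run. A \emph{loop} at $p\in F$ is a nonempty word that labels a path from $p$ to $p$ inside $F$.

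\begin{lem}\label{l-loops}
A tail set $T\subseteq\R^n$ satisfies one of the following conditions.
\begin{enumerate}[(a)]
\item It is covered by finitely many sets $c+V+D_r^n$, with $c\in\Q^n$ and $V$ a proper rational subspace.
\item It contains a set $x_0+K_Rv_1+\cdots+K_Rv_n$, with $x_0\in\Q^n$, $R$ a power of $r$, and $v_1,\ldots,v_n\in D_r^n$ linearly independent.
\end{enumerate}
\end{lem}

\begin{proof}
For each final set $F$, pick $p\in F$, and let $V_F$ be the affine hull of the rational points $[u^\omega]$, where $u$ is a loop at $p$. It contains the value of every infinite concatenation of loops, which is a limit of such points. Hence $T\subseteq\bigcup_{F,j}(r^{-j}V_F+D_r^n)$. For rational $c$, the points $r^{-j}c$ take finitely many values modulo $D_r^n$. So (a) holds if all $V_F$ are proper.

If $V_F=\R^n$, then by taking powers of loops we get loops $u_0,\ldots,u_n$ of equal length such that the vectors $[u_i]-[u_0]$, $1\le i\le n$, are independent. We append to all of them a loop that visits the whole of $F$. Let $v$ be a word leading to $p$. The words $vb_1b_2\cdots$, where $b_j\in\{u_0,u_i\}$ whenever $1\le i\le n$ and $j\equiv i\pmod n$, are accepted. This gives (b).
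\end{proof}

\begin{lem}\label{l-dense}
A tail set other than $\emptyset$ and $\R^n$ defines $D_r$.
\end{lem}

\begin{proof}
Take rational points $x\in T$ and $y\notin T$, and a nonzero integer vector $v$ parallel to $y-x$. Replacing $T$ by $\{\tau\mid x+\tau v\in T\}$, we may assume $n=1$. The set $H=\{t\mid T+t=T\}$ is a tail set and a proper subgroup of $\R$. It cannot satisfy Lemma~\ref{l-loops}(b), because the sum of $R-1$ copies of $K_R$ is $[0,1]$. Hence $H/D_r$ has finite order $N$, and $D_r=NH+\Z$.
\end{proof}

\begin{defi}
A tail set $T\subseteq\R^n$ is \emph{thin} if there is a nonempty open set $O\subseteq\R^n/\Z^n$ such that each $x\in T$ satisfies $r^jx\notin O$ for all large $j$.
\end{defi}

\begin{lem}\label{l-thin}
Every tail set is thin or has a thin complement. A thin set has finitely many rational translates with an empty intersection.
\end{lem}

\begin{proof}
By treating the states one after the other, one builds a word $z$ that, from any state, enters a terminal strongly connected component and then visits all its states. Any two terminal components are reached by words $v,v'$ of equal length, and $[vz^\omega]-[v'z^\omega]\in D_r^n$. Hence these components are all accepting or all rejecting. After complementing if necessary, they are rejecting, and so is every word with infinitely many occurrences of $z$. Take for $O$ the interior of the cube of the values of the words that begin with $z$.

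For the second claim, choose $p$ coprime to $r$ and so large that every point of the torus has a translate in $O$ by an element of $E=p^{-1}\Z^n/\Z^n$. Multiplication by $r$ permutes $E$. So for every $x$, some $t\in E$ satisfies $r^j(x+t)\in O$ infinitely often, whence $x+t\notin T$.
\end{proof}

\subsection{Defining a Cantor tail}

The next lemma extracts exact digit patterns from an arbitrary thin set. It uses a gap in the set of limit points as a one-sided test.

\begin{lem}\label{l-cantor}
A thin tail set $T\subseteq\R$ that meets infinitely many cosets of $D_r$ defines a Cantor tail.
\end{lem}

\begin{proof}
For a final set $F$, let $\Theta_F\subseteq\R/\Z$ be the compact set of the values of the infinite paths inside $F$, and let $\Theta=\bigcup_F\Theta_F$. Then
\begin{equation}\label{e-theta}
x\in T\ \Longrightarrow\ r^jx\in\Theta\text{ for all large }j.
\end{equation}
Some accepting run follows every finite path of $F$ infinitely often, so thinness implies $\Theta\ne\R/\Z$. If the transitions inside $F$ form a single cycle, then $\Theta_F$ is finite and $F$ accounts for finitely many cosets of $D_r$. Hence other final sets exist. Consider an arc of the complement of the union of their sets $\Theta_F$, and its left end. We obtain a final set $F$ that is not a single cycle, a path inside $F$ with origin $p$ and value $a$, and $\gamma\in(0,1/2)$, such that
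\[
(a,a+\gamma)\cap\Theta=\emptyset.
\]
From the state $p$, the automaton recognizes $r^jT$ for some $j$. We replace $T$ by this set, which preserves~\eqref{e-theta}.

Choose loops $u,v$ at $p$ of equal length, each visiting all of $F$, with $c=[v]-[u]>0$. Let $Q=r^{|u|}$. We measure lengths in \emph{blocks} of $|u|$ letters. Every finite path from $p$ inside $F$ extends to a loop made of whole blocks. A concatenation of loops that uses $u$ or $v$ infinitely often has its value in $T$.

\smallskip\noindent\emph{Step 1: bounded digits.}
Fix $\eta>0$ with $(Q+1)\eta<\gamma$, an integer $J\ge2/\gamma$, and a loop $w$ of $k$ blocks such that all words beginning with $w$ have their value within $\eta$ of $a$. Put
\[
M=c\prod_{0\le i'<i\le J}(Q^i-Q^{i'}),\qquad B=2MQ^{J+k+1}.
\]
Let $R=Q^L$, where $L$ is large. We require $R\ge4B^2$, and one more lower bound on $L$ in Step~2. Let $L'=L-J-k-1$.

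Consider $m=Q^i-Q^{i'}$ with distinct $i,i'\in\{0,\ldots,J\}$, and $0\le h\le L'$. Let $z_{m,h}\in\Q$ be the value of the following word, of period $L$ blocks. In each period, the blocks $h+1,\ldots,h+k$ form $w$, the block $L-i'$ is $v$, and all other blocks are $u$. The set $T$ defines
\[
Y_1=\{y\mid z_{m,h}+cmy\in T\text{ for all such }m,h\}.
\]
If $y=\sum\varepsilon_jR^{-j}\in K_R$, then adding $cmy$ exchanges the blocks $L-i$ and $L-i'$ in the periods $j$ with $\varepsilon_j=1$. Hence $K_R\subseteq Y_1$.

Let $y\in Y_1$ and let $j$ be large. Modulo $1$, the number $Q^hR^jz_{m,h}$ is within $\eta$ of $a$. Applying~\eqref{e-theta} for $m$ and for $-m$, we get
\[
\|Q^hR^jcmy\|\notin(\eta,\gamma-\eta)\qquad\text{for all }m,h.
\]
By the pigeonhole principle, some $m$ satisfies $\|R^jcmy\|\le1/(J+1)<\gamma-\eta$. Since $Q\eta<\gamma-\eta$, an induction on $h$ gives $\|Q^hR^jcmy\|=Q^h\|R^jcmy\|\le\eta$ for $h\le L'$. As $cm$ divides $M$, it follows that $\|R^jMy\|\le MQ^{-L'}=B/(2R)$. Let $n_j$ be the integer nearest to $R^jMy$, and $b_j=n_j-Rn_{j-1}$. After changing finitely many $b_j$, we have
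\[
My\equiv\sum_jb_jR^{-j}\pmod{D_r},\qquad|b_j|\le B.
\]
We call the $b_j$ the \emph{digits} of $My$. By Property~\ref{p-digits}, they are unique up to finitely many terms.

\smallskip\noindent\emph{Step 2: nonnegative digits.}
Every finite path inside $F$ has uncountably many continuations. So some paths from $p$ have values $a'\ne a$ arbitrarily close to $a$, and the gap forces $a'<a$. Fix one with $\Delta=a-a'<\gamma/(2B)$. Take loops $w_1,w_2$ of equal length such that the words beginning with them have values within $\Delta/(8M)$ of $a$ and $a'$, respectively.

We can arrange that $M$ divides $c'=[w_1]-[w_2]$. Indeed, replacing $w_i$ by $w_i^eu^e$ multiplies $c'$ by $Q^e(Q_1^e-1)/(Q_1-1)$, where $Q_1=r^{|w_1|}$, and this factor is a multiple of $M$ for a suitable $e$. Let $k'$ be the resulting number of blocks. Then $3\Delta/4\le c'Q^{-k'}\le5\Delta/4$. None of these choices depends on $L$, and we require $L>k'$.

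Let $z=[(u^{L-k'}w_1)^\omega]$ and $Y_2=\{y\in Y_1\mid z-c'y\in T\}$. For $y\in K_R$, subtracting $c'y$ replaces some occurrences of $w_1$ by $w_2$. Hence $K_R\subseteq Y_2$. For $y\in Y_2$ and large $j$, we have
\[
Q^{-k'}R^j(z-c'y)\equiv\theta-\frac{c'Q^{-k'}}{M}(b_j+e_j)\pmod1,
\]
with $|\theta-a|\le\Delta/(8M)$ and $|e_j|\le B/(R-1)\le1/2$. If $b_j\le-1$, the right-hand side lies in $[a+\Delta/(4M),\,a+2B\Delta]\subseteq(a,a+\gamma)$. By~\eqref{e-theta}, we thus have $b_j\ge0$ for all large $j$.

Let $Y_3$ be the set of $y\in Y_2$ such that $1/(R-1)-y\in Y_2$. It contains $K_R$. The digits associated with $1/(R-1)-y$ are the $M-b_j$, so each $y\in Y_3$ has $0\le b_j\le M$ for large $j$.

\smallskip\noindent\emph{Step 3: extreme points.}
By Lemma~\ref{l-dense}, $T$ defines $\Gamma=M^{-1}D_r$. Let $Y_4$ be the set of $y\in Y_3$ such that, for all $y_1,\ldots,y_M\in Y_3$,
\[
y_1+\cdots+y_M-My\in\Gamma\ \Longrightarrow\ y_1-y\in\Gamma.
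\]
Let $y=\sum\varepsilon_jR^{-j}\in K_R$. By Property~\ref{p-digits}, the premise implies that the $j$-th digits of $My_1,\ldots,My_M$ add up to $M^2\varepsilon_j$ for large $j$. They are then all equal to $M\varepsilon_j$, so $y\in Y_4$. Conversely, for $y\in Y_4$, the numbers $y_i=\sum_{j:\,b_j\ge i}R^{-j}\in K_R$ satisfy the premise, so $y\in K_R+\Gamma$.

Therefore $Y_4+\Gamma=K_R+\Gamma$. This is a Cantor tail, since removing from $M$ the prime factors of $r$ does not change $\Gamma$.
\end{proof}

\begin{lem}\label{l-tame}
A tail set $T\subseteq\R^n$ that defines no Cantor tail is definable in $\langle\R,1,+,<,D_r\rangle$.
\end{lem}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. We may assume that $T$ is thin. In case (a) of Lemma~\ref{l-loops}, $T$ is a finite union of sets $(T\cap(c+V))+D_r^n$. In coordinates given by an integer basis of $V$, the set $T\cap(c+V)$ is a tail set of smaller dimension, and the induction hypothesis applies.

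It remains to exclude case (b). There, $T_n=\{y\mid x_0+\sum y_iv_i\in T\}$ is a tail set that contains $K_R^n$. By Lemmas~\ref{l-thin} and~\ref{l-cantor}, each tail set $S\subseteq\R$ defined by $T$ consists either of finitely many cosets of $D_r$, or of all but finitely many. The second case holds iff $S+S=\R$. For $i=n-1,\ldots,1$, let $T_i\subseteq\R^i$ be the set of points above which the fiber $S$ of $T_{i+1}$ satisfies $S+S=\R$. These are tail sets defined by $T$. Since $K_R\cap\Q$ meets infinitely many cosets of $D_r$, a downward induction gives $(K_R\cap\Q)^i\subseteq T_i$.

Hence the following holds: for all rational $y_1$ outside finitely many cosets, for all rational $y_2$ outside finitely many cosets (depending on $y_1$), and so on, $(y_1,\ldots,y_n)\in T_n$. This property of $T_n$ implies nonemptiness, and is preserved by rational translations and finite intersections. This contradicts the second claim of Lemma~\ref{l-thin}.
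\end{proof}

\subsection{Self-similarity and periods}

We now turn to general sets. Invariance under a dilation and under translations plays here the role that product and sum stability play in~\cite{BBB10,BBL09}.

Let $\Omega=(-1,1)^n$. A \emph{zoom} is a map $\varphi(y)=r^{-k}(y+a)$, with $k\in\N$ and $a\in\Z^n$, such that $\varphi(\Omega)\subseteq\Omega$. The \emph{view} of a set $A\subseteq\Omega$ through $\varphi$ is $\varphi^{-1}(A)\cap\Omega$. A view of a view is a view, and a recognizable set has finitely many views. A \emph{return} of $A$ is a zoom with $k\ge1$ through which the view is $A$ itself. Returns are closed under composition.

If a return $\varphi$ has its fixed point in $\Omega$, we put
\[
\widetilde A=\{y\in\R^n\mid\varphi^j(y)\in A\text{ for all large }j\}.
\]
Then $\widetilde A\cap\Omega=A$ and $\varphi(\widetilde A)=\widetilde A$. The set $A$ defines the intersection of $\widetilde A$ with any bounded rational box.

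\begin{lem}\label{l-period}
Let $A\subseteq\Omega$ be recognizable, and let $\varphi,\psi$ be returns of $A$ with fixed points $x_0\in\Omega$ and $x_1\ne x_0$. Either $A$ defines $G_r$, or $\widetilde A+D_rw=\widetilde A$ for some nonzero rational multiple $w$ of $x_1-x_0$.
\end{lem}

\begin{proof}
After taking powers of the returns and moving the origin to $x_0$, we have $\varphi(y)=y/R$ and $\psi(y)=(y+v)/R$, where $R$ is a power of $r$ and $v=(R-1)(x_1-x_0)$. Let $U\subseteq\Omega$ be a rational open cube centered at the new origin. Let $\Pi$ be the set of $\sigma>0$ such that $y\in A\Leftrightarrow y+\sigma v\in A$ whenever $y$ and $y+\sigma v$ belong to $U$.

Suppose that $\inf\Pi=0$. As $\Pi$ is recognizable, we can pump the leading zeros of a small rational $\sigma\in\Pi$. We get $l\ge1$ such that $\sigma R^{-lj}\in\Pi$ for all $j$. So $\sigma v$ is a period of $\widetilde A$ inside each $R^{lj}U$, hence on $\R^n$. By invariance under $\varphi$, all elements of $D_r\sigma v$ are periods.

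Suppose now that $\Pi\cap(0,\varepsilon)=\emptyset$. The set $A$ defines the family
\[
E_\delta=\{\tau\in[0,1]\mid\forall y\in\delta U:\ y\in A\Leftrightarrow y+\tau v\in A\},\qquad0<\delta\le1,
\]
which grows as $\delta$ decreases. Let $u=R^{-j}$. Composing $j$ maps among $\varphi$ and $\psi$ shows that $E_u$ contains all sums $\sum_{i=1}^j\varepsilon_iR^{-i}$ with $\varepsilon_i\in\{0,1\}$. If $\tau<\tau'$ belong to $E_u$, then $(\tau'-\tau)/u\in\Pi$, so $\tau'-\tau\ge\varepsilon u$. The sets $(E_u/u-m)\cap[0,1)$, with $m\in\Z$ and $u\in P_R$, are thus finite sets of rationals. There are finitely many of them, by Property~\ref{p-basic} applied to $\{(\tau,u)\mid u\in P_R,\ \tau\in E_u\}$. Hence there is $q\ge1$ with $E_u\subseteq(u/q)\Z$ for all $u\in P_R$.

For $u/R<\delta\le u$ with $u\in P_R$, we obtain
\[
E_u\subseteq E_\delta\subseteq\frac{u}{qR}\Z.
\]
If $u<1$, the least positive element of $E_\delta$ is at most $u$. These least elements form a set to which Lemma~\ref{l-geom} applies, so $A$ defines $P_r$. If $\delta\in P_r$, the sum of $R-1$ copies of $E_\delta$ contains $u\Z\cap[0,1)$ and lies in $(\delta/qR)\Z$. Multiplying this sum by $qR$, then adding $\{0,\delta,\ldots,qR^2\delta\}$ and $\Z$, gives exactly $\delta\Z$. So $A$ defines $G_r$.
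\end{proof}

\subsection{Local structure}

A finite family $\mathcal H$ of rational affine hyperplanes divides $\R^n$ into \emph{cells}. Two points are in the same cell if, for each hyperplane, they are both on it or both strictly on the same side. A set $A$ is \emph{piecewise periodic} on $O\subseteq\R^n$ if there are such a family $\mathcal H$ and an integer $q\ge1$ for which $y\in A\Leftrightarrow y'\in A$ whenever $y,y'\in O$ lie in the same cell and $y-y'\in qD_r^n$.

\begin{lem}\label{l-local}
Let $X$ be bounded and recognizable. Let $\mathcal S_X$ be the extension of $\langle\R,1,+,<,P_r,D_r\rangle$ by the tail sets that $X$ defines.
\begin{enumerate}[(1)]
\item If $X$ does not define $G_r$, then $X$ is definable in $\mathcal S_X$.
\item If $X$ does not define $P_r$, then $X$ is piecewise periodic on $\R^n$.
\end{enumerate}
\end{lem}

\begin{proof}
In both cases, $X$ does not define $G_r$. Call a set \emph{good} at $x$ if, on some rational open box containing $x$, it is definable in $\mathcal S_X$ (in case 1), or piecewise periodic (in case 2). This notion is preserved by invertible rational affine maps. A set that is good at all points of a compact set is definable, or piecewise periodic, on a neighborhood of that set. In case 2, one adds to $\mathcal H$ the faces of finitely many boxes.

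Up to scaling $X$, it therefore suffices to show that each $A\subseteq\Omega$ defined by $X$ is good at all points of $\Omega$. We use induction on the number of views of $A$.

Call $x\in\Omega$ \emph{deep} if, for every zoom $\chi$ with $x\in\chi(\Omega)$, the set $A$ is a view of $\chi^{-1}(A)\cap\Omega$. If $x$ is not deep, then one of these sets has fewer views than $A$, so $A$ is good at $x$. A deep point lies in arbitrarily small boxes $\chi(\Omega)$, and each of them contains the image of a return. It is thus a limit of fixed points of returns.

Assume that deep points exist. Then some return $\varphi$ has its fixed point in $\Omega$, and all deep points lie in the affine hull $V$ of the fixed points of returns. By Lemma~\ref{l-period}, there are rational affine coordinates $(y,z)\in\R^m\times\R^{n-m}$ in which $V=\R^m\times\{0\}$, and $\widetilde A$ is invariant under multiplication by a power $R$ of $r$ and under translation by $\Lambda=D_r^m\times\{0\}$. Iterating $\varphi$ moves any point outside $V$ into $\Omega\setminus V$, so $\widetilde A$ is good outside $V$. We show that it is good everywhere. Let
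\[
N=\{(y,z)\mid|y|\le1,\ 1\le|z|\le R\}.
\]

\smallskip\noindent\emph{Case 1.}
The set $\widetilde A\cap V$ is a tail set of $\R^m$ defined by $X$, and $A'=\widetilde A\cap N$ is definable in $\mathcal S_X$. A point with $0<|z|\le R$ belongs to $\widetilde A$ iff it belongs to $uA'+\Lambda$ for some $u\in P_R$. It remains to define the family $(uA')_{u\in P_R}$ in $\mathcal S_X$. In a formula for $A'$, replace $1$ by $u$, the set $P_r$ by $P_r\cap(0,u]$, and each tail set $T$ by $uT$. By Property~\ref{p-basic}, $r^lT=T$ for some $l\ge1$. So $uT$ depends only on the exponent of $u$ modulo $l$, which is definable by~\eqref{e-powers}.

\smallskip\noindent\emph{Case 2.}
Let $\mathcal H$ and $q$ witness piecewise periodicity on an open set $O\supseteq N$, with the hyperplanes $z_i=0$ in $\mathcal H$. Let $\mathcal H_0$ consist of the members of $\mathcal H$ that contain $V$. We claim that $\mathcal H_0$ and $q$ work on $\R^n$.

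Call a point \emph{regular} if they work on some neighborhood of it. It suffices to show that all points outside $V$ are regular. Indeed, $V$ is a cell on which we have invariance under $\Lambda$. The other cells are convex, and a displacement in $qD_r^n$ can be cut into $r^j$ equal steps in $qD_r^n$. Regularity is invariant under $\Lambda$ and under multiplication by $R$, and the non-regular points of $N$ form a recognizable set. So we need only consider a rational point $x\in N$.

In the spirit of the singular points of~\cite{BC21}, call $c>0$ a \emph{break} if there is no neighborhood of $cx$ on which $\widetilde A$ coincides with $\widetilde A-\tau x$ for arbitrarily small values of $\tau>0$. For any $c>0$, consider hyperplanes witnessing that $\widetilde A$ is good at $cx$. If $c'\neq c$ is close to $c$, those that pass through $c'x$ contain the line $\R x$, so $c'$ is not a break. Hence breaks do not accumulate in $(0,\infty)$. Their set is invariant under multiplication by $R^{\pm1}$, and $X$ defines its intersection with $(0,1]$. By Lemma~\ref{l-geom}, it is empty.

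Since $1$ is not a break, there is $\tau>0$ such that translation by $\tau x$ preserves $\widetilde A$ near $x$. We take it so small that $x+\tau x\in O$, and that the members of $\mathcal H$ through this point contain $\R x$. As $\Lambda$ is dense in $V$, some small $\lambda\in\Lambda$ gives a point $x'=x+\tau x+\lambda\in O$ that lies only on members of $\mathcal H_0$. This point is regular. The points $x$ and $x'$ lie on the same members of $\mathcal H_0$. Translation by $x'-x$ preserves these hyperplanes, and preserves $\widetilde A$ near $x$. So $x$ is regular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-structure}]
Item (a) follows from Lemma~\ref{l-local}(1). If $X$ defines no Cantor tail, then it does not define $G_r$, and Lemmas~\ref{l-local}(1) and~\ref{l-tame} give (c).

Assume that $X$ does not define $P_r$, and take $\mathcal H$ and $q$ from Lemma~\ref{l-local}(2). For each cell $C$, choose a rational affine bijection $\iota$ from some $\R^m$ onto the affine hull of $C$, whose linear part has entries in $q\Z$. On the open set $\iota^{-1}(C)$, the set $\iota^{-1}(X)$ coincides with $T_C=\iota^{-1}(X\cap C)+D_r^m$. For large $j$, we have $T_C=\iota^{-1}(X\cap C)+r^{-j}\Z^m$, so $T_C$ is a tail set defined by $X$. This proves (b), and (d) follows by Lemma~\ref{l-tame}.

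If moreover $X\notin\cL$, then some $T_C$ is nontrivial, and $X$ defines $D_r$ by Lemma~\ref{l-dense}. In this case, both $X$ and its complement are dense in $C$. This cannot happen if $X$ is weakly recognizable. Indeed, the encodings of $X$ and those of its complement would form countable unions of compact sets of words. Both sets would thus be $F_\sigma$, hence $G_\delta$, contradicting Baire's theorem. This proves (e).
\end{proof}

\section{Undecidable combinations}\label{s-undec}

We use the following consequence of Trakhtenbrot's theorem~\cite{Tra53,ELTT65}: no decidable set of sentences about one binary relation contains all valid sentences and excludes all sentences that fail in some finite graph. Suppose that fixed formulas define in a structure a copy of every finite directed graph as their parameters vary, possibly modulo a definable equivalence. Then the theory of the structure is undecidable, since otherwise the sentences true in all graphs so defined would form such a set.

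\subsection{Two geometric sequences}

Case (1) of Theorem~\ref{t-undec} follows by rescaling the main lemma of Hieronymi and Schulz. Assume $r<s$. Say that $y>0$ has the \emph{label} $x\in r^{\Z}$ if $z+x\le y<z+rx$ for some $z\in r^{\Z}$ with $z>x$. A number has at most one label.

\begin{lem}[{\cite[Lemma 3.4]{HS22}}]
For every nonempty word $w_0\cdots w_k$ over $\{0,\ldots,N-1\}$, there are $n,m,m'\in\N$ with the following property. Among $s^m,s^{m+1},\ldots,s^{m'}$, keep the numbers that have a label in $\{r^n,\ldots,r^{n+N-1}\}$. Their labels are, in order, $r^{n+w_0},\ldots,r^{n+w_k}$.
\end{lem}

By Kronecker's theorem, there are $a\ge n+N$ and $b\ge m'$ such that $\xi=r^a/s^b$ exceeds $1$ by as little as we wish. The intervals that define labels are closed on the left and open on the right. So multiplying $s^m,\ldots,s^{m'}$ by $\xi$ does not change the labels in the given range. Dividing by $r^a$, we see that $s^{m-b},\ldots,s^{m'-b}\in P_s$ spell the same word with labels $r^{n-a},\ldots,r^{n-a+N-1}\in P_r$.

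On $(0,1]$, labels are definable from $P_r$. A graph with vertices $1,\ldots,N-1$ is coded by the letter $0$, followed by $i\,i'\,0$ for each edge $(i,i')$. Its edges are then the pairs of consecutive nonzero letters. With the ends of the two ranges as parameters, this defines every finite graph, which proves (1).

\subsection{Cantor tails and countable sets}

Let $C=K_R+\Gamma$ be a Cantor tail, with $\Gamma=M^{-1}D_r$. We say that $x\in C$ \emph{represents} $I\subseteq\N_{>0}$ if $x\equiv\sum_{j\in I}R^{-j}\pmod\Gamma$. In this section, sets of positions are considered up to finite differences.

By Property~\ref{p-digits} and $R\ge4M$, the number $x$ determines $I$. If $x$ and $x'$ represent $I$ and $I'$, then these sets are disjoint iff $x+x'\in C$. Similarly, $I'\subseteq I$ iff $x-x'\in C$, and then $x-x'$ represents $I\setminus I'$. Finally, $Rx$ represents the shifted set $I-1$. We can thus quantify over sets of positions, and express inclusion and adjacency.

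For $x$ representing $I$, let $\Zero(y,I)$ be the formula
\[
\exists y_1,\ldots,y_{R-1}\in C:\quad y-\sum_iy_i\in\Gamma\ \wedge\ \bigwedge_i\,(x+y_i\in C).
\]
It says that $y$ is congruent modulo $\Gamma$ to a number with a base-$R$ expansion that vanishes on $I$. This has the following immediate consequences.

\begin{property}\label{p-zero}
Let $I$ be the union of a sequence of disjoint nonempty integer intervals $(\alpha_k,\beta_k]$.
\begin{enumerate}[(a)]
\item If the fractional part of $R^{\alpha_k}y$ is less than $R^{\alpha_k-\beta_k}$ for all large $k$, then $\Zero(y,I)$.
\item If $\Zero(y,I)$, then $\|MR^{\alpha_k}y\|\le MR^{\alpha_k-\beta_k}$ for all large $k$.
\end{enumerate}
\end{property}

The next lemma is the source of all remaining undecidability results. A related phenomenon is that monadic logic becomes undecidable when one may quantify over ultimately periodic sets~\cite{BDG20}.

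\begin{lem}\label{l-count}
Suppose that an extension of $\langle\R,\Z,+,<,C\rangle$ defines, possibly with real parameters, a countable set $S\subseteq\R$ that meets infinitely many cosets of $\Gamma$. Then its theory is undecidable.
\end{lem}

\begin{proof}
It suffices to define by a single formula every finite binary relation on $S$ modulo $\Gamma$. Finite sets of vertices are then given by diagonal relations. Let $E\subseteq S^2$ be finite and nonempty. Let $(d_k,d_k')_{k\ge1}$ list its elements periodically, and let $S=\{e_1,e_2,\ldots\}$.

We build intervals $I_k=(\alpha_k,\beta_k]$, with $\alpha_1=0$ and $\alpha_{k+1}=\beta_k+1$. We take $\beta_k>\alpha_k$ so large that
\begin{equation}\label{e-sep}
\|MR^{\alpha_k}(e_i-d)\|>2MR^{\alpha_k-\beta_k}
\end{equation}
whenever $i\le k$, $d\in\{d_k,d_k'\}$ and $e_i-d\notin\Gamma$. This is possible because the left-hand side is nonzero. There is a number $z$ such that
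\[
d_k-z\in R^{-\alpha_k}\Z+[0,R^{-\beta_k}/2]\qquad\text{for all }k.
\]
Indeed, as $R\ge4$, each interval allowed at the rank $k$ contains one allowed at the rank $k+1$. Choose $z'$ in the same way for the $d_k'$, and let $I=\bigcup_kI_k$.

Let $\Phi(e,e')$ say that $e,e'\in S$ and that there is an infinite set $J\subseteq I$, with no element adjacent to an element of $I\setminus J$, such that $\Zero(e-z,J)$ and $\Zero(e'-z',J)$. Its parameters are $z$, $z'$, a representative of $I$, and those that define $S$. The conditions on $J$ mean that it is a union of infinitely many intervals $I_k$.

If $(e,e')\in E$, then $\Phi(e,e')$ holds by Property~\ref{p-zero}(a), using the intervals at which this pair is listed. Conversely, assume $\Phi(e,e')$, and take a large $k$ with $I_k\subseteq J$. Property~\ref{p-zero}(b) and the choice of $z$ give $\|MR^{\alpha_k}(e-d_k)\|\le2MR^{\alpha_k-\beta_k}$. So $e-d_k\in\Gamma$ by~\eqref{e-sep}, and similarly $e'-d_k'\in\Gamma$. Thus $\Phi$ defines $E$ modulo $\Gamma$. The empty relation is obtained with $I=\emptyset$.
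\end{proof}

Case (2) of Theorem~\ref{t-undec} follows: if a prime factor of $s$ does not divide $r$, then $P_s$ and $D_s$ meet infinitely many cosets of $\Gamma$.

For case (3), we use an expanding map on positions, as in~\cite{ER66,Vil92}. Let $t$ be the largest divisor of $r$ with $\pi(t)=\pi(s)$, so that $1<t<r$. We have $r^{-b}\Z\cap D_s=t^{-b}\Z$. The least $b$ for which this group meets $(0,r^{-a}]$ is $f(a)=\lceil a\log r/\log t\rceil$. Hence $G_r$ and $D_s$ define the map $r^{-a}\mapsto r^{-f(a)}$. They also define the set of the numbers
\[
x_a=\sum_{i\ge0}r^{-f^i(a)},\qquad a\ge1.
\]
Indeed, $x_a$ is the only number in $K_r$ that has a digit $1$ exactly at the position $a$ and at the images under $f$ of the positions of its digits $1$. The map $f$ is injective and omits infinitely many values. The orbits of the omitted values are disjoint, so the corresponding $x_a$ are distinct modulo $D_r$. Since $G_r$ defines the Cantor tail $K_{r^2}+D_r$, Lemma~\ref{l-count} applies.

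\subsection{Two Cantor tails}

Consider now case (4), with $C=K_R+M^{-1}D_r$ and $C'=K_{R'}+M'^{-1}D_s$. Each Cantor tail defines $D_r$ or $D_s$, so by (2) we may assume that $\pi(r)=\pi(s)$. Then $D_r=D_s$, and there is no obvious countable set to which Lemma~\ref{l-count} applies. We build one from the position of the last digit of a power of one base, written in the other base.

Let $\kappa=\max_pv_p(R)/v_p(R')$ and $\kappa'=\max_pv_p(R')/v_p(R)$, where $p$ ranges over $\pi(r)$. Thus $R'^eR^{-a}$ is an integer iff $e\ge\kappa a$. Multiplicative independence gives $R'^\kappa>R$ and $R^{\kappa'}>R'$. Choose $\varepsilon>0$ such that
\begin{equation}\label{e-eps}
R^{1+2\varepsilon}<R'^\kappa,\qquad R'^{1+2\varepsilon}<R^{\kappa'},
\end{equation}
and put $\mu=\kappa\kappa'$, so that $\mu>(1+2\varepsilon)^2$. In what follows, $j$ ranges over the sufficiently large integers, and sequences that eventually agree are identified.

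Let $\mathcal A$ and $\mathcal E$ be the sets of integer sequences $a$ and $e$ that satisfy, respectively,
\[
\mu^j\le a_j\le(1+\varepsilon)\mu^j,\qquad\kappa\mu^j\le e_j\le(1+\varepsilon)\kappa\mu^j.
\]
Put $A_j=\lfloor(1+2\varepsilon)\mu^j\rfloor$ and $E_j=\lfloor(1+2\varepsilon)\kappa\mu^j\rfloor$. We code $a$ by the set $I(a)=\bigcup_j(a_j,A_j]$, represented in $C$, and $e$ by $I'(e)=\bigcup_j(e_j,E_j]$, represented in $C'$.

These families of sets are definable with parameters. Their members are the sets that lie between the smallest and the largest member, and that are closed under successor inside the largest one. The termwise order on sequences is reverse inclusion. The identity $(R-1)\sum_{a_j<i\le A_j}R^{-i}=R^{-a_j}-R^{-A_j}$ shows that the numbers
\[
x(a)=M\sum_jR^{-a_j},\qquad y(e)=M'\sum_jR'^{-e_j}
\]
are definable modulo $D_r$ from the codes of $a$ and $e$, with parameters. Let $\Zero'$ be the formula $\Zero$ for $C'$.

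\begin{property}
We have $\Zero'(x(a),I'(e))$ iff $e_j\ge\kappa a_j$ for all large $j$, and $\Zero(y(e),I(a))$ iff $a_{j+1}\ge\kappa'e_j$ for all large $j$.
\end{property}

\begin{proof}
Write $x(a)=x_j+\rho_j$, where $x_j$ is the sum up to the index $j$. By~\eqref{e-eps}, we have $0<\rho_j\le2MR^{-\mu^{j+1}}<R'^{-E_j}$ for large $j$. Moreover, $R^{a_j}x_j$ is an integer coprime to $r$, and so is $M'R^{a_j}x_j$.

If $e_j\ge\kappa a_j$ for large $j$, then $R'^{e_j}x_j\in\Z$, and Property~\ref{p-zero}(a) applies. Conversely, $\Zero'(x(a),I'(e))$ and Property~\ref{p-zero}(b) give $\|M'R'^{e_j}x_j\|\le2M'R'^{e_j-E_j}$. If $e_j<\kappa a_j$, then $M'R'^{e_j}x_j$ is a multiple of $R'^{e_j-\lceil\kappa a_j\rceil}$ that is not an integer, so its distance to $\Z$ is at least $R'^{e_j-\lceil\kappa a_j\rceil}$. This is impossible for large $j$, since $E_j-\kappa a_j\to\infty$.

The second equivalence is proved in the same way. The remainder of $y(e)$ after the index $j$ is less than $R^{-A_{j+1}}$ by~\eqref{e-eps}, and $A_{j+1}-\kappa'e_j\to\infty$.
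\end{proof}

We can now express that there is a least $e\in\mathcal E$ with $e_j\ge\kappa a_j$, and that $a$ is the least element of $\mathcal A$ with $a_{j+1}\ge\kappa'e_j$. This defines the set of those $a\in\mathcal A$ that eventually satisfy
\[
a_{j+1}=f(a_j),\qquad\text{where }f(k)=\lceil\kappa'\lceil\kappa k\rceil\rceil.
\]
This set is countable, since each of its elements is determined by one sufficiently late term. It is also infinite. Indeed, $0\le f(k)-\mu k\le\kappa'+1$. So for $1\le\theta<1+\varepsilon$, the orbit started at a large index $j$ from $a_j=\lceil\theta\mu^j\rceil$ belongs to $\mathcal A$, and $a_i/\mu^i$ converges to $\theta+O(\mu^{-j})$. These limits take infinitely many values.

The representatives of the corresponding sets $I(a)$ form a countable set that meets infinitely many cosets of $M^{-1}D_r$. Lemma~\ref{l-count} completes the proof of Theorem~\ref{t-undec}.

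\section{Decidable combinations}\label{s-dec}

We prove Theorem~\ref{t-dec} by giving a complete and recursively enumerable set of axioms, an approach used for the powers of two in~\cite{vdD85}.

In case (A), put $t=r$. In both cases, let $P=P_t$, $H_1=D_r$, $H_2=D_s$ and $H_0=H_1\cap H_2$. Note that $P\subseteq H_1$. We add to the language the sets $P_{t^l}$, which are definable by~\eqref{e-powers}. Let $\mathcal P$ be the ordered set $P$ with these predicates.

In case (B), we also add the \emph{periodic predicates} $qT$, where $T$ is a tail set in base $r$ and $q\in\N_{>0}$. These are the $r$-recognizable sets that are invariant under some $qD_r^n$. They are closed under Boolean operations, projections, and preimages by rational affine maps.

\subsection{Axioms}

A \emph{form} is an expression $\ell(\bar u)=c_0+c_1u_1+\cdots+c_ku_k$ with rational coefficients, whose variables range over $P$. Let $S_\ell$ be its set of values, and let $\Z_{(p)}=\{x\in\Q\mid v_p(x)\ge0\}$.

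\begin{lem}\label{l-forms}
Each of the conditions $\ell(\bar u)>0$, $\ell(\bar u)\in H_1$ and $\ell(\bar u)\in H_2$ is equivalent to a computable formula of $\mathcal P$. For each prime $p$, the elements of $S_\ell$ of valuation at least $-n$ fall into a number of classes modulo $\Z_{(p)}$ that is polynomially bounded in $n$.
\end{lem}

\begin{proof}
We use induction on $k$, and may assume that $k\ge1$ and $c_1,\ldots,c_k\ne0$. Write $u_i=t^{-n_i}$ and $n_0=0$, and let $g$ be large in terms of the coefficients. If two exponents differ by at most $g$, a finite case distinction eliminates a variable.

Otherwise, the sign of $\ell$ is that of its nonzero term with the least exponent. For $p\mid t$, the valuation of $\ell$ is that of the term with the greatest exponent. It is negative, and it is at least $-n$ only if all exponents are $O(n)$. For $p\nmid t$, the class of $\ell(\bar u)$ modulo $\Z_{(p)}$ depends only on the exponents modulo a fixed integer. It is zero unless $p$ divides the denominator of a coefficient.
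\end{proof}

Our axioms are the following ones.
\begin{enumerate}[({A}1)]
\item The theory of $\langle\R,\Z,+,<,(P_{t^l})_l\rangle$ and, in case (B), the theory of $\langle\R,\Z,+,<\rangle$ with the periodic predicates. Each is decidable by Theorem~\ref{t-brw}.
\item The equivalences of Lemma~\ref{l-forms}.
\item For $i=0,1,2$ and $q\ge1$, $H_i$ is a group containing $\Z$, and $H_i=qH_i+\{0,\ldots,q-1\}$. If $r$ and $s$ are coprime, then $H_0=\Z$; otherwise, $H_0$ is dense. The inclusions between $H_1$ and $H_2$ that are true in $\R$ are also axioms.
\item No interval is covered by finitely many translates of sets $S_\ell+(H_1+H_2)/q$.
\item If $\{i,j\}=\{1,2\}$ and $H_i\not\subseteq H_j$ in $\R$, then the intersection of an interval with a coset of $q'H_i$ is not covered by finitely many translates of sets $S_\ell+H_j/q$.
\end{enumerate}
Here intervals are open and nonempty, and the last two items are schemes.

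In $\R$, (A4) holds by countability. For (A5), take a prime $p$ with $1/p\in H_i\setminus H_j$. For large $n$, the interval contains at least $cp^n$ points of the coset, for a constant $c>0$, whose pairwise differences lie in $p^{-n}\Z\setminus\Z_{(p)}$. Two points of one translate differ by $\ell(\bar u)-\ell(\bar u')+h/q$ with $h\in H_j\subseteq\Z_{(p)}$. By Lemma~\ref{l-forms}, each translate contains only polynomially many of these points.

\subsection{Completeness}

Let $\mathfrak M$ and $\mathfrak M'$ be two models of the axioms. By (A1), their structures $\langle\Z,+,<\rangle$ are elementarily equivalent, and so are their structures $\mathcal P$. By the Keisler--Shelah theorem~\cite{CK90}, we can pass to ultrapowers in which these structures are isomorphic, and then to further ultrapowers that are $\aleph_1$-saturated. We show by a back-and-forth argument that $\mathfrak M\equiv\mathfrak M'$.

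The two models are $\Q$-vector spaces. We write $\widehat E$ for the span of a set $E$, and use primes for the objects of $\mathfrak M'$. Let $A_0$ be the span of the integers of $\mathfrak M$ and of its set $P$. Its elements have the form $n/q+\ell(\bar u)$. The sign of such an element is that of $n$ if $n$ is nonstandard, and is given by (A2) otherwise. Its membership in $H_i$ is given by (A2) and the residue of $n$ modulo $q$. Hence the two isomorphisms extend to a linear bijection $f_0:A_0\to A_0'$ that preserves $<$, $H_1$ and $H_2$.

Call a subspace $A$ \emph{split} if $A\cap(\widehat H_1+\widehat H_2)=(A\cap\widehat H_1)+(A\cap\widehat H_2)$. Let $\mathcal F$ be the family of the linear bijections $f:A\to A'$ between split subspaces that extend $f_0$ and preserve all predicates, where $A$ is spanned by $A_0$ and a finite tuple $\bar x$.

We have $f_0\in\mathcal F$. Indeed, $A_0\subseteq\widehat H_1$, so $A_0$ is split. By (A3), each $a\in A_0$ is congruent modulo any $qH_1$ to a rational number, and $f_0(a)$ is congruent to the same number. So $f_0$ preserves the periodic predicates. For the same reason, a linear extension of $f_0$ preserves them as soon as it does so on the tuple $\bar x$.

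Let $f\in\mathcal F$ and $y\notin A$. We first deal with the order. The space $A$ is a countable union of sets $a+\ell((P\cup\{0\})^k)+\Z/q$, with $a$ in the span of $\bar x$. In $\R$, sets of this form are closed, and unbounded in both directions. By (A1), each of them thus has a greatest element below $y$ and a least element above $y$. By saturation, some interval $I$ of $\mathfrak M'$ lies between the images of all these lower elements and the images of all these upper ones. For every $y'\in I$, the linear extension of $f$ by $y\mapsto y'$ is injective and preserves the order.

We now choose $y'\in I$ by saturation, in three particular cases.
\begin{enumerate}[(1)]
\item \emph{$y\in H_0$.} Then $H_0\ne\Z$, so $H_0$ is dense. For each $q$, take a standard integer $n_q$ with $y\in n_q+qH_0$. We choose $y'$ in all the cosets $n_q+qH_0'$.

\item \emph{$y\in H_i$ and $y\notin A+\widehat H_0$, where $\{i,j\}=\{1,2\}$.} Then $H_i\not\subseteq H_j$. Moreover $y\notin A+\widehat H_j$. Indeed, if $y-a\in\widehat H_j$ with $a\in A$, then $a=a_i+a_j$ with $a_i\in A\cap\widehat H_i$ and $a_j\in A\cap\widehat H_j$, and thus $y-a_i\in\widehat H_0$. Take standard integers $n_q$ with $y\in n_q+qH_i$. By (A5), we can choose $y'$ in all the cosets $n_q+qH_i'$, and outside $A'+\widehat H_j'$.

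\item \emph{$y\notin A+\widehat H_1+\widehat H_2$.} In case (A), we choose $y'\notin A'+\widehat H_1'+\widehat H_2'$ by (A4). In case (B), we choose $y'$ such that $(f(\bar x),y')$ and $(\bar x,y)$ satisfy the same periodic predicates. This is possible because these predicates are closed under projection, and their nonempty fibers are dense. Since $H_1$ is a periodic predicate and contains $H_2$, we again have $y'\notin A'+\widehat H_1'+\widehat H_2'$.
\end{enumerate}

In each case, the extension belongs to $\mathcal F$. To see this, consider $a+cy$ with $a\in A$ and $c\in\Q\setminus\{0\}$. If $y\in H_i$, this element is congruent to $a+cn_q$ modulo $H_i$ for a suitable $q$. If $y\notin A+\widehat H_j$, it does not belong to $H_j$. The same holds for $f(a)+cy'$, so $H_1$ and $H_2$ are preserved. In the first two cases of (B), $y$ and $y'$ are congruent to the same integers modulo all $qH_1$, so the periodic predicates are preserved. Finally, a split space remains split when we add an element of $H_1\cup H_2$, or an element outside $A+\widehat H_1+\widehat H_2$.

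An arbitrary $y$ either falls under (3), or belongs to $A+\Q y_1+\Q y_2$ with $y_i\in H_i$. In the latter case we add $y_1$, then $y_2$. At its turn, each of them is already in the domain, or falls under (2), or is obtained by adding one element that falls under (1). By symmetry, $\mathcal F$ is a back-and-forth system. The axioms are therefore complete, and Theorem~\ref{t-dec} is proved.

\section{Conclusions}

We have determined when two sets of real vectors, recognized in multiplicatively independent bases, can be added together to $\langle\R,\Z,+,<\rangle$ without losing decidability. For bounded sets and weak automata, this happens only when one of the sets is linear. For Muller automata, the other decidable combinations all arise from geometric sequences, the rings $\Z[1/r]$, and tail sets, under the conditions on prime factors listed in Theorem~\ref{t-main}. In particular, among the pairs of bounded sets that cannot be described with these rings alone, only those of case (v) have a decidable theory.

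The classification concerns two bases, and three bases raise questions of a different nature. For instance, $P_6$, $D_2$ and $D_3$ can be combined decidably two at a time. Together, they define the numbers $a/2^n\in[0,1)$ with $3^na\equiv1\pmod{2^n}$, so their theory expresses properties of the distribution of these numbers. We do not know whether it is decidable.

\end{document}
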